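\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diver}{div}

\title[Sharp smoothing on arbitrary domains]{The sharp range of Sobolev smoothing for the fractional maximal function on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^\Omega_\beta$, $\beta\ge1$, be the centered fractional maximal operator relative to an arbitrary open set $\Omega\subsetneq\R^d$, $d\ge2$. We find all exponents for which it gains a derivative. The map $f\mapsto\nabla M_1^\Omega f$ is bounded on $L^p(\Omega)$ for every $p>1$, which answers a question of Ramos, Saari and Weigt, and it need not be of weak type $(1,1)$. For general $\beta$, the scale-invariant $L^p$--$L^q$ estimate holds precisely on the type triangle of a single spherical average, with the part $q<2$ of one side removed. We also prove continuity at the $W^{1,1}$ endpoint for $1\le\beta<d$.
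\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\Omega\subsetneq\R^d$ be open and nonempty, and write $\delta(x):=\dist(x,\Omega^c)$. For $\beta\ge0$, the centered fractional maximal operator relative to $\Omega$ is
\[
M^\Omega_\beta f(x):=\sup_{0<r<\delta(x)}r^\beta\fint_{B(x,r)}|f(y)|\dd y,\qquad x\in\Omega .
\]
When all radii $r>0$ are allowed we write $M_\beta$, and $M=M_0$.

The regularity theory of these operators starts with Kinnunen's theorem \cite{Kin} that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$, which Kinnunen and Lindqvist \cite{KL} extended to every open set. For $\beta\ge1$ more is true, because the operator creates a derivative. Kinnunen and Saksman \cite{KS} proved that
\begin{equation}\label{KS}
|\nabla M_\beta f|\le C\,M_{\beta-1}f ,
\end{equation}
so that the gradient of $M_\beta f$ is controlled in $L^q$ by the $L^p$ norm of $f$ alone, where $p>1$ and
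\begin{equation}\label{scaling}
\frac1q=\frac1p-\frac{\beta-1}{d}.
\end{equation}
For $p=1$ there is a weak type bound. Inequality \eqref{KS} is what gives the $W^{1,1}$ bound of Carneiro and Madrid \cite{CM} and the $W^{1,1}$ continuity of Beltran and Madrid \cite{BM} in the range $1\le\beta<d$. On the whole space, the corresponding endpoint questions for the centered operator are now settled for the other values of $\beta$ as well: see \cite{Wei,BGMW} for $0<\beta<1$, and the recent preprints \cite{OAI,Long} for $\beta=0$ and $d\ge2$.

On a domain, the smoothing property itself has remained incomplete. The proof of \eqref{KS} enlarges an optimal ball, and this cannot be done once the ball touches $\partial\Omega$. The gradient then contains an average of $f$ over the sphere $\partial B(x,\delta(x))$, and the question is for which exponents
\begin{equation}\label{main}
\|\nabla M^\Omega_\beta f\|_{L^q(\Omega)}\le C\|f\|_{L^p(\Omega)} .
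\end{equation}
Heikkinen, Kinnunen, Korvenp\"a\"a and Tuominen \cite{HKKT} dominated this average by a fractional spherical maximal function. They obtained \eqref{main} in the range given by the spherical maximal theorems, which requires $p>d/(d-1)$. Ramos, Saari and Weigt \cite{RSW} went below that exponent. For $\beta=1$ they proved \eqref{main} on every domain if $p>1+1/d$, and for all $p>1$ if $\Omega^c$ is convex or if $\Omega$ is bounded and satisfies a uniform curvature bound. For $\beta>1$ they proved $L^p$--$L^p$ bounds on bounded domains. They asked whether the bound for $\beta=1$ holds for all domains and all $p>1$. Our first result shows that it does.

\begin{theorem}\label{thm:one}
Let $1<p<\infty$. For every open $\Omega\subsetneq\R^d$ and every $f\in L^p(\Omega)$, the function $M_1^\Omega f$ is weakly differentiable and
\[
\|\nabla M_1^\Omega f\|_{L^p(\Omega)}\le C(d,p)\|f\|_{L^p(\Omega)} .
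\]
There is a domain $\Omega$ for which $f\mapsto\nabla M_1^\Omega f$ is not of weak type $(1,1)$.
\end{theorem}

The main result of the paper is the complete answer for all $\beta\ge1$.

\begin{theorem}\label{thm:range}
Let $1\le p\le q<\infty$, and let $\beta\ge1$ be given by \eqref{scaling}. Suppose that
\begin{equation}\label{adm}
q\le dp\qquad\text{and}\qquad\frac1{q'}\le\frac d{p'},\quad\text{the last inequality being strict if }q<2 .
\end{equation}
Then, for every open $\Omega\subsetneq\R^d$ and $f\in L^p(\Omega)$, the function $M^\Omega_\beta f$ is weakly differentiable and \eqref{main} holds with $C=C(d,p,q)$. If \eqref{adm} does not hold, there is a domain $\Omega$ on which \eqref{main} fails for every finite $C$.
\end{theorem}

In the $(1/p,1/q)$ plane, the two inequalities in \eqref{adm} describe the triangle with vertices
\[
O=(0,0),\qquad D=(1,1),\qquad V=\Big(\frac d{d+1},\frac1{d+1}\Big).
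\]
This is the type set of the average over a sphere of \emph{fixed} radius \cite{Lit,Str}, and it is strictly larger than that of the spherical maximal function. Thus the variable radius $\delta(x)$, however rough, costs nothing in the interior of the triangle or on its side $OV$. The geometry of $\Omega$ is felt only on the side $VD$, which is split at the point
\[
E=\Big(\frac{2d-1}{2d},\frac12\Big).
\]
The estimate holds on the closed segment $VE$, and it fails on the rest of that side.

The exponent $q=2$ comes from the wave equation. The derivative we must estimate is that of $x\mapsto u(x,\delta(x))$, where $u(x,t)$ is the average of $f$ over $B(x,t)$. To leading order, $u$ is a power of $t$ times a free wave. The graph of $\delta$ is a null hypersurface, and the energy flux of a wave through it is exactly the square of this tangential derivative. This gives an $L^2$ estimate with no loss of derivatives and no dependence on $\Omega$. The vertex $V$ then follows by the analytic interpolation used for fixed spheres in \cite{Lit,Str}. To approach $D$ we combine the $L^2$ estimate with an $L^1$ estimate at a single scale, following the scheme used for lacunary maximal functions in \cite{DR}. The reduction to a weighted spherical average, and the convexity behind the $L^1$ estimate, are ideas of \cite{RSW}.

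We also record the analogue on domains of the centered case of \cite[Theorem 1.1]{BM}.

\begin{theorem}\label{thm:cont}
Let $1\le\beta<d$ and let $\Omega\subsetneq\R^d$ be open. The map $f\mapsto\nabla M^\Omega_\beta f$ is continuous from $W^{1,1}(\Omega)\cap L^{d/(d-1)}(\Omega)$ to $L^{d/(d-\beta)}(\Omega)$.
\end{theorem}

The source space contains $W^{1,1}_0(\Omega)$, and it equals $W^{1,1}(\Omega)$ if $\Omega$ is a bounded Lipschitz domain. This result is less delicate than the first two: it uses our estimates only at $p=d/(d-1)$, an exponent already reached in \cite{RSW}. We do not address continuity with respect to the $L^p$ norm alone.

\medskip
\textit{Structure of the paper.} Section \ref{sec:prelim} reduces the problem to a linear operator, and Section \ref{sec:energy} proves the $L^2$ estimate for it. The positive parts of Theorems \ref{thm:one} and \ref{thm:range} are proved in Sections \ref{sec:one} and \ref{sec:range}, and the negative parts in Section \ref{sec:counter}. Section \ref{sec:cont} contains the proof of Theorem \ref{thm:cont}.

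\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
Constants implicit in $\lesssim$ and $\sim$ depend only on $d$ and the exponents, and never on $\Omega$. Functions on $\Omega$ are extended by zero. We put
\[
A_tf(x):=\fint_{B(x,t)}f,\qquad \Omega_k:=\{x: 2^k\le\delta(x)<2^{k+1}\},\quad k\in\Z,
\]
and $A_\delta f$ denotes the function $x\mapsto A_{\delta(x)}f(x)$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\dd x$, and $m(|D|)$ is the multiplier operator with symbol $m(|\xi|)$. The class $\mathcal S_0$ of functions with $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$ is dense in $L^p$ for $1<p<\infty$. We use freely that $M_\gamma$ maps $L^p$ to $L^q$ when $1<p\le q<\infty$ and $\gamma=d/p-d/q$, and to $L^{q,\infty}$ when $p=1$.

\subsection{The boundary operator}
The function $\delta$ is $1$-Lipschitz on $\R^d$. If it is differentiable at $x\in\Omega$, then $x$ has a unique nearest point $b_x\in\Omega^c$, and $\nabla\delta(x)=(x-b_x)/\delta(x)$. At such points, and for $f$ continuous on $\R^d$, define the vector
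\begin{equation}\label{defT}
Tf(x):=d\fint_{\Sph}\big(\theta+\nabla\delta(x)\big)f\big(x+\delta(x)\theta\big)\dd\theta-d\,A_\delta f(x)\nabla\delta(x).
\end{equation}
Differentiating $A_tf(x)$ in $x$ and in $t$ shows that
\begin{equation}\label{Tgrad}
Tf=\delta\,\nabla(A_\delta f)\quad\text{a.e. in }\Omega .
\end{equation}
Clearly $\|Tf\|_\infty\le3d\|f\|_\infty$. If $y=x+\delta(x)\theta$, then
\begin{equation}\label{weight}
\theta+\nabla\delta(x)=\frac{y-b_x}{\delta(x)},
\end{equation}
so the weight in \eqref{defT} vanishes where the sphere touches the boundary.

\begin{lemma}\label{lem:L1}
For $f$ continuous and $k\in\Z$ we have $\|Tf\|_{L^1(\Omega_k)}\lesssim\|f\|_{L^1(\R^d)}$.
\end{lemma}

\begin{proof}
On $\Omega_k$, the second term of \eqref{defT} is bounded by a multiple of $A_{2^{k+1}}|f|$. For the first term, fix $y$ and let
\[
\Phi_y(x):=|x-y|^2-\delta(x)^2=\sup_{b\in\Omega^c}\big(|x-y|^2-|x-b|^2\big).
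\]
This is a supremum of affine functions of $x$, so it is convex, and $\nabla\Phi_y(x)=2(b_x-y)$. For fixed $x$, the set $\{y:|\Phi_y(x)|<\eps\}$ is a shell around $\partial B(x,\delta(x))$ whose thickness is asymptotic to $\eps/\delta(x)$. By \eqref{weight}, the first term is therefore bounded by a multiple of
\[
\delta(x)^{1-d}\lim_{\eps\to0}\frac1\eps\int_{\{y:\,|\Phi_y(x)|<\eps\}}|\nabla\Phi_y(x)|\,|f(y)|\dd y .
\]
If $x\in\Omega_k$ and $\eps<4^k$, then $|x-y|<2^{k+2}$ in this integral. The restriction of $\Phi_y$ to a line has at most two intervals of monotonicity. Integrating along lines parallel to the $i$th axis gives
\[
\int_{B(y,2^{k+2})}\chi_{\{|\Phi_y|<\eps\}}\,|\partial_i\Phi_y|\dd x\le4\eps\,2^{(k+3)(d-1)},\qquad 1\le i\le d .
\]
The lemma now follows from Fatou's lemma and Fubini's theorem.
\end{proof}

The value $Tf(x)$ depends only on the restriction of $f$ to $\bar B(x,\delta(x))$. Hence $T$ extends to a continuous linear map from $L^1_\loc(\R^d)$ to $L^1_\loc(\Omega;\R^d)$. The $L^\infty$ bound and the identity \eqref{Tgrad}, now with a weak gradient, remain valid. In particular, an $L^p$--$L^q$ estimate for $\delta^\gamma T$ that is proved on a dense subspace of $L^p$ holds on all of $L^p$.

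\subsection{The derivative of $M^\Omega_\beta$}

\begin{lemma}\label{lem:der}
Let $1\le\beta<d$, $1<p<\infty$ and $f\in L^p(\Omega)$. Then $M^\Omega_\beta f\in W^{1,1}_\loc(\Omega)$ and
\begin{equation}\label{pointwise}
|\nabla M^\Omega_\beta f|\le d\,M^\Omega_{\beta-1}f+\delta^{\beta-1}\big|T|f|\big|\quad\text{a.e. in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
First let $0\le f\in C_c^\infty(\Omega)$ and put $u=M^\Omega_\beta f$. Since
\[
u(x)=\max_{0\le s\le1}(s\delta(x))^\beta A_{s\delta(x)}f(x),
\]
the function $u$ is locally Lipschitz. Let $x$ be a point where $u$ and $\delta$ are differentiable. If $u(x)=0$, then $\nabla u(x)=0$. Otherwise the maximum is attained at a radius $r\in(0,\delta(x)]$.

If $r<\delta(x)$, then $B(x,r)\subset B(x+h,r+|h|)\subset\Omega$ for small $h$. Thus $u(x+h)\ge(1+|h|/r)^{\beta-d}u(x)$, and
\[
|\nabla u(x)|\le(d-\beta)\frac{u(x)}r\le d\,M^\Omega_{\beta-1}f(x).
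\]
If $r=\delta(x)$, then $\delta^\beta A_\delta f$ touches $u$ from below at $x$. By \eqref{Tgrad},
\[
\nabla u(x)=\beta\,\delta^{\beta-1}A_\delta f(x)\nabla\delta(x)+\delta^{\beta-1}Tf(x).
\]
In both cases \eqref{pointwise} holds.

For general $f$, take $0\le f_j\in C_c^\infty(\Omega)$ with $f_j\to|f|$ in $L^p$. Since $M^\Omega_\gamma g\le\delta^\gamma Mg$, both $M^\Omega_\beta f_j$ and the right-hand side of \eqref{pointwise} for $f_j$ converge in $L^1_\loc(\Omega)$ to the corresponding functions for $f$. The gradients $\nabla M^\Omega_\beta f_j$ are then locally uniformly integrable. A subsequence converges weakly in $L^1_\loc(\Omega)$, and the limit is $\nabla M^\Omega_\beta f$ and satisfies \eqref{pointwise}.
\end{proof}

It therefore suffices, for the positive parts of Theorems \ref{thm:one} and \ref{thm:range}, to prove the linear estimate
\begin{equation}\label{linear}
\|\delta^{\,d/p-d/q}\,Tf\|_{L^q(\Omega)}\lesssim\|f\|_{L^p(\R^d)}
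\end{equation}
under \eqref{adm}. Note that \eqref{adm} implies $p>1$ and $\beta\le(d^2+1)/(d+1)<d$, so Lemma \ref{lem:der} applies.

\section{The energy estimate}\label{sec:energy}

\subsection{Waves on the graph of $\delta$}
We begin with the classical flux identity.

\begin{lemma}\label{lem:flux}
Let $w(x,t)$ be a complex solution of $w_{tt}=\Delta w$ with Cauchy data in $\mathcal S_0$. Then
\[
\int_\Omega\big|\nabla[w(x,\delta(x))]\big|^2\dd x\le\int_{\R^d}\big(|\nabla_xw|^2+|w_t|^2\big)(x,0)\dd x .
\]
\end{lemma}

\begin{proof}
Let $e=|\nabla_xw|^2+|w_t|^2$ and $P=2\re(\overline{w_t}\,\nabla_xw)$, so that $\partial_te=\diver_xP$. Put $\tau=\min\{\delta,R\}$. The vector field $\int_0^{\tau(x)}P(x,t)\dd t$ is Lipschitz and rapidly decreasing, and its divergence is
\[
e(x,\tau(x))-e(x,0)+P(x,\tau(x))\cdot\nabla\tau(x).
\]
This has integral zero. Moreover, at $t=\tau(x)$,
\[
e+P\cdot\nabla\tau=|\nabla_xw+w_t\nabla\tau|^2+(1-|\nabla\tau|^2)|w_t|^2\ge\big|\nabla[w(x,\tau(x))]\big|^2 .
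\]
Restrict the integral to $\{0<\delta<R\}$ and let $R\to\infty$.
\end{proof}

\subsection{Terms of lower order}
These will be handled by a standard maximal estimate; compare \cite{RdF}.

\begin{lemma}\label{lem:max}
If $a\in C([0,\infty))\cap C^1((0,\infty))$ and $|a(\rho)|+|a'(\rho)|\le(1+\rho)^{-1}$, then
\[
\Big\|\sup_{t>0}|a(t|D|)g|\Big\|_2\lesssim\|g\|_2,\qquad g\in\mathcal S_0 .
\]
\end{lemma}

\begin{proof}
The multiplier $a(0)e^{-\rho^2}$ gives a maximal function dominated by $Mg$. Split the remainder $a-a(0)e^{-\rho^2}$ smoothly into pieces $a_\ell$ supported where $\rho\sim2^\ell$, $\ell\in\Z$. With $\widetilde a_\ell(\rho)=\rho a_\ell'(\rho)$ we have $\|a_\ell\|_\infty\lesssim2^{-|\ell|}$ and $\|\widetilde a_\ell\|_\infty\lesssim1$. Also
\[
\sup_{t>0}|a_\ell(t|D|)g|^2\le2\int_0^\infty|a_\ell(t|D|)g|\,|\widetilde a_\ell(t|D|)g|\,\frac{\mathrm dt}t .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, the integral of the right-hand side over $\R^d$ is $\lesssim2^{-|\ell|}\|g\|_2^2$. Take square roots and sum in $\ell$.
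\end{proof}

\subsection{An analytic family}
Let $J_\nu$ be the Bessel function of order $\nu$, and put $j_\nu(\rho)=\rho^{-\nu}J_\nu(\rho)$. For $\re\nu>d/2-1$, the function $j_\nu(|\xi|)$ is the Fourier transform of
\begin{equation}\label{kernel}
k_\nu(x)=\frac{\pi^{-d/2}\,2^{-\nu}}{\Gamma(\nu-d/2+1)}\,(1-|x|^2)_+^{\nu-d/2}.
\end{equation}
For $f\in\mathcal S_0$ define
\[
u_\nu(x,t):=j_\nu(t|D|)f(x),\qquad T_\nu f(x):=\delta(x)\,\nabla[u_\nu(x,\delta(x))].
\]
By \eqref{Tgrad}, $T$ is a constant multiple of $T_{d/2}$.

In what follows $\re\nu$ stays in a compact subinterval of $[1/2,\infty)$, and $C_\nu$ denotes any quantity bounded by $Ce^{C|\nu|^2}$. Write $\phi_\nu=(2\nu+1)\pi/4$ and
\[
y_\nu(\rho):=\rho^{1/2}J_\nu(\rho)=\sqrt{2/\pi}\,\cos(\rho-\phi_\nu)+E_\nu(\rho).
\]
We claim that
\begin{equation}\label{bessel}
|E_\nu(\rho)|+|E_\nu'(\rho)|\le C_\nu(1+\rho)^{-1}.
\end{equation}
For $\rho\le1$, the power series of $J_\nu$ gives $|y_\nu(\rho)|\le C_\nu\rho$. Bessel's equation reads $y_\nu''+y_\nu=(\nu^2-\frac14)\rho^{-2}y_\nu$, and $E_\nu(\rho),E_\nu'(\rho)\to0$ as $\rho\to\infty$ by the classical asymptotics \cite[Chapter VII]{Wat}. Hence
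\[
E_\nu(\rho)=\big(\nu^2-\tfrac14\big)\int_\rho^\infty\sin(s-\rho)\,y_\nu(s)\,\frac{\mathrm ds}{s^2}.
\]
Gronwall's inequality gives $|y_\nu|\le C_\nu$ on $[1,\infty)$, and the bound for $E_\nu$ follows. The recurrence $J_\nu'=\nu\rho^{-1}J_\nu-J_{\nu+1}$ gives $E_\nu'=(\nu+\frac12)\rho^{-1}y_\nu-E_{\nu+1}$, which proves the bound for $E_\nu'$.

\begin{proposition}\label{prop:energy}
For $1/2\le\re\nu\le d/2$ and $f\in\mathcal S_0$,
\[
\|\delta^{\nu-1/2}\,T_\nu f\|_{L^2(\Omega)}\le C_\nu\big\||D|^{1/2-\nu}f\big\|_2 .
\]
\end{proposition}

\begin{proof}
Let $g=|D|^{1/2-\nu}f$, and let $\mathcal R=\nabla|D|^{-1}$ be the vector of Riesz transforms. Since $j_\nu'(\rho)=-\rho^{-\nu}J_{\nu+1}(\rho)$,
\[
t^{\nu+1/2}\,\nabla_xu_\nu=y_\nu(t|D|)\mathcal Rg,\qquad t^{\nu+1/2}\,\partial_tu_\nu=-y_{\nu+1}(t|D|)g .
\]
Consider the free wave $w(\cdot,t)=\sqrt{2/\pi}\,\cos(t|D|-\phi_\nu)|D|^{-1}g$. Because $\phi_{\nu+1}=\phi_\nu+\pi/2$, the main terms on the two right-hand sides are $\nabla_xw$ and $w_t$. Therefore
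\begin{align*}
\delta(x)^{\nu-1/2}\,T_\nu f(x)={}&\nabla[w(x,\delta(x))]\\
&+\Big[E_\nu(t|D|)\mathcal Rg(x)-\nabla\delta(x)\,E_{\nu+1}(t|D|)g(x)\Big]_{t=\delta(x)} .
\end{align*}
The energy of $w$ is at most $C_\nu\|g\|_2^2$, so Lemma \ref{lem:flux} bounds the first term. Lemma \ref{lem:max} and \eqref{bessel} bound the second.
\end{proof}

Taking $\nu=d/2$, we obtain
\begin{equation}\label{energy}
\|\delta^{(d-1)/2}\,Tf\|_{L^2(\Omega)}\lesssim\big\||D|^{-(d-1)/2}f\big\|_2 .
\end{equation}
By approximation, this holds for every $f\in L^2$ for which the right-hand side is finite.

\section{The case $\beta=1$: Proof of Theorem \ref{thm:one}}\label{sec:one}

We prove \eqref{linear} for $1<p=q<\infty$. Since $T$ is bounded on $L^\infty$, we may assume that $1<p<2$.

Choose $\varphi\in C_c^\infty(B(0,1))$ with $\widehat\varphi(\xi)=1+O(|\xi|^d)$ near the origin. Put $\varphi_k=2^{-kd}\varphi(2^{-k}\cdot)$ and $\psi_k=\varphi_k-\varphi_{k+1}$. For $f\in C_c^\infty(\R^d)$ we have $Tf=\sum_{\ell\ge0}T^{(\ell)}f$, where
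\[
T^{(0)}f=\sum_{k\in\Z}\chi_{\Omega_k}T(\varphi_k*f),\qquad T^{(\ell)}f=\sum_{k\in\Z}\chi_{\Omega_k}T(\psi_{k-\ell}*f),\quad\ell\ge1 .
\]
If $x\in\Omega_k$, then $|\varphi_k*f|\lesssim Mf(x)$ on $\bar B(x,\delta(x))$. Thus $|T^{(0)}f|\lesssim Mf$, and it remains to treat $\ell\ge1$.

\subsection{Decay in $L^2$}
The sets $\Omega_k$ are disjoint, so \eqref{energy} gives
\begin{align*}
\|T^{(\ell)}f\|_2^2&\lesssim\sum_k2^{-k(d-1)}\int|\xi|^{1-d}\,|\widehat{\psi_0}(2^{k-\ell}\xi)|^2|\widehat f(\xi)|^2\dd\xi\\
&=2^{-\ell(d-1)}\int\sum_m|2^m\xi|^{1-d}\,|\widehat{\psi_0}(2^m\xi)|^2|\widehat f(\xi)|^2\dd\xi .
\end{align*}
The sum in $m$ is bounded, because $|\widehat{\psi_0}(\xi)|\lesssim\min\{|\xi|^d,1\}$. Hence
\begin{equation}\label{L2}
\|T^{(\ell)}f\|_2\lesssim2^{-\ell(d-1)/2}\|f\|_2 .
\end{equation}

\subsection{A weak type bound}
We claim that
\begin{equation}\label{weak}
|\{|T^{(\ell)}f|>\lambda\}|\lesssim\ell\,\lambda^{-1}\|f\|_1 .
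\end{equation}
Take the Calder\'on--Zygmund decomposition $f=g+\sum_Qb_Q$ at height $\lambda$. The good part $g$ is handled by \eqref{L2}. Let $Q$ be one of the cubes, with side length $2^m$. For $x\in\Omega_k$, the vector $T(\psi_{k-\ell}*b_Q)(x)$ vanishes unless $\dist(x,Q)\le2^{k+2}$. Outside the concentric cube $9Q$, therefore, only the indices $k>m$ contribute. Lemma \ref{lem:L1} and the fact that $b_Q$ has mean zero give
\[
\int_{\Omega\setminus9Q}|T^{(\ell)}b_Q|\lesssim\sum_{k>m}\|\psi_{k-\ell}*b_Q\|_1\lesssim\sum_{k>m}\min\{1,2^{m-k+\ell}\}\|b_Q\|_1\lesssim\ell\,\|b_Q\|_1 .
\]
Summing over $Q$ and using $\sum_Q|9Q|\lesssim\lambda^{-1}\|f\|_1$ proves \eqref{weak}.

\subsection{Concluding the argument}
By the Marcinkiewicz interpolation theorem, \eqref{L2} and \eqref{weak} imply
\[
\|T^{(\ell)}f\|_p\lesssim\ell^{2/p-1}\,2^{-\ell(d-1)/p'}\|f\|_p .
\]
The right-hand side is summable in $\ell$, so $T$ maps $L^p(\R^d)$ boundedly to $L^p(\Omega)$. Together with Lemma \ref{lem:der}, this proves the positive part of Theorem \ref{thm:one}. \qed

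\section{The case $\beta>1$: Proof of Theorem \ref{thm:range}}\label{sec:range}

We now prove \eqref{linear} in the whole range \eqref{adm}.

\subsection{The point $E$}
By the Hardy--Littlewood--Sobolev inequality, the right-hand side of \eqref{energy} is $\lesssim\|f\|_p$ for $p=2d/(2d-1)$. For this exponent $d/p-d/2=(d-1)/2$, so we obtain \eqref{linear} at $E$.

\subsection{The vertex $V$}
Let $\eta$ be a Schwartz function whose Fourier transform is compactly supported and equals $1$ near the origin. For $0<\eps<1$ put
\[
\eta^\eps(x)=\eps^{-d}\eta(x/\eps)-\eps^d\eta(\eps x).
\]
The norms $\|\eta^\eps\|_1$ are bounded. If $f$ is a simple function with bounded support, then $\eta^\eps*f\in\mathcal S_0$, and $\eta^\eps*f\to f$ in $L^p$ as $\eps\to0$ for $1<p<\infty$.

Fix a compact set $K\subset\Omega$, and for $0\le\re z\le1$ define
\[
S_zf:=\chi_K\,\delta^{dz}\,T_{\nu(z)}(\eta^\eps*f),\qquad\nu(z):=\frac12+\frac{d+1}2\,z .
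\]
This is an analytic family with growth at most $e^{C|z|^2}$, which is admissible in Stein's interpolation theorem \cite{Ste}. On the line $\re z=0$, Proposition \ref{prop:energy} gives
\[
\|S_zf\|_2\le C_{\nu(z)}\|f\|_2 .
\]
On the line $\re z=1$ we have $\re\nu=d/2+1$. The kernel $k_\nu$ in \eqref{kernel} is then supported in the unit ball and has Lipschitz constant at most $C_\nu$. Since $j_\nu(t|D|)$ is convolution with $t^{-d}k_\nu(\cdot/t)$, the derivatives in $x$ and $t$ of $j_\nu(t|D|)h$ are bounded by $C_\nu t^{-d-1}\|h\|_1$. Hence
\[
\|S_zf\|_\infty\le C_{\nu(z)}\|f\|_1 .
\]
Neither bound depends on $K$ or $\eps$. At $z=(d-1)/(d+1)$ we have $\nu(z)=d/2$, and interpolation gives
\[
\|\delta^{d(d-1)/(d+1)}\,T(\eta^\eps*f)\|_{L^{d+1}(K)}\lesssim\|f\|_{(d+1)/d}.
\]
Letting $\eps\to0$ and then $K\uparrow\Omega$ proves \eqref{linear} at $V$.

\subsection{Concluding the argument}
The power of $\delta$ in \eqref{linear} is an affine function of $(1/p,1/q)$. Stein's theorem, applied to the family $\delta^zT$, shows that the set where \eqref{linear} holds is convex. We have shown that it contains $O$, $E$, $V$ and the points $(t,t)$ with $0<t<1$.

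In particular it contains the triangle $OEV$. A point of the triangle $OED$ that is not on the side $ED$ lies on a segment joining $E$ to some $(t,t)$ with $0\le t<1$, so it belongs to the set as well. This covers all the exponents in \eqref{adm}. Lemma \ref{lem:der} and the $L^p$--$L^q$ bound for $M_{\beta-1}$ now give the positive part of Theorem \ref{thm:range}. \qed

\section{Counterexamples}\label{sec:counter}

In this section $1\le p\le q<\infty$, and $\beta$ is given by \eqref{scaling}. All the test functions are bounded, so their maximal functions are locally Lipschitz.

\subsection{The condition $q\le dp$}
Let $\Omega=B(0,1)$, and let $f$ be the characteristic function of the shell $\{1-2\eps<|y|<1\}$. If $|x|\le\eps/2$, then $B(x,\delta(x))\supset B(0,1-\eps)$, so $M^\Omega_\beta f(x)\gtrsim\eps$.

Now let $L\eps\le|x|\le2L\eps$, where $L$ is large and $\eps$ is small in terms of $L$. A ball centered at $x$ that meets the shell has radius at least $1/2$. If a point $y=|y|\theta$ of the shell lies in $B(x,\delta(x))$, then
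\[
1-2\eps-x\cdot\theta<|y-x|<1-|x| .
\]
Thus $\theta$ lies in a cap of radius $\lesssim L^{-1/2}$ around $x/|x|$, and $M^\Omega_\beta f(x)\lesssim L^{-(d-1)/2}\eps$.

Fix $L$ large enough. The mean oscillation of $M^\Omega_\beta f$ on $B(0,2L\eps)$ is then $\gtrsim\eps$, and Poincar\'e's inequality gives $\|\nabla M^\Omega_\beta f\|_q\gtrsim\eps^{d/q}$. Since $\|f\|_p\sim\eps^{1/p}$, the estimate \eqref{main} fails on the unit ball if $q>dp$.

\subsection{A family of punctured spaces}
The remaining examples come from a single construction. Let $N\ge1$, and let $0<s_0\le\dots\le s_N$ satisfy $\sum_ks_k\le2$. For $0\le k\le N$ define the affine function
\[
h_k(x):=x_2+s_0+\sum_{m=1}^ks_m(2^m-x_1).
\]
Then $|\nabla h_k|\sim1$ and $h_k(0)\sim s_k2^k$. Let $b_k$ be the reflection of the origin in the hyperplane $\{h_k=0\}$, so that
\begin{equation}\label{bisector}
|b_k|\sim s_k2^k,\qquad|x-b_k|^2-|x|^2=2|b_k|\,\frac{h_k(x)}{|\nabla h_k|}.
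\end{equation}
We take $\Omega=\R^d\setminus\{b_0,\dots,b_N\}$. Consider the faces
\[
F_k:=\big\{x: h_k(x)=0,\ \tfrac54\,2^k\le x_1\le\tfrac74\,2^k,\ |x_i|\le2^k\text{ for }i\ge3\big\}.
\]
On $F_k$ we have $|x|\sim2^k$, and $F_k$ has area $\sim2^{k(d-1)}$. Since $h_m-h_{m-1}=s_m(2^m-x_1)$, we have $h_m>0$ on $F_k$ for all $m\ne k$. By \eqref{bisector}, $\delta(x)=|x-b_k|$ in a neighborhood of $F_k$.

Let $n_k=\nabla h_k/|\nabla h_k|$. For $x\in F_k$ and small $t$, the point $x_t=x+tn_k$ satisfies
\[
\delta(x_t)-|x_t|=\frac{2|b_k|\,t}{\delta(x_t)+|x_t|},
\]
which has the sign of $t$ and size $\sim s_k|t|$. Let $f_\eps=\eps^{-d}f_1(\cdot/\eps)$, where $0\le f_1\in C_c^\infty(B(0,1))$ is a fixed function of integral one, and put
\[
\Pi_k:=\{x+tn_k: x\in F_k,\ |t|\le C_0\eps/s_k\}.
\]
Choose $C_0$ large, depending only on $d$, and then $\eps$ small in terms of $N$ and the $s_k$. The prisms $\Pi_k$ are then disjoint. On the end $t=-C_0\eps/s_k$ of $\Pi_k$ we have $\delta(x_t)<|x_t|-\eps$, so $M^\Omega_\beta f_\eps=0$. On the other end we have $\delta(x_t)>|x_t|+\eps$, so $M^\Omega_\beta f_\eps\gtrsim2^{k(\beta-d)}$. Integrating in $t$, we obtain
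\begin{equation}\label{prism}
\fint_{\Pi_k}|\nabla M^\Omega_\beta f_\eps|\gtrsim\frac{s_k\,2^{k(\beta-d)}}\eps,\qquad|\Pi_k|\sim\frac{\eps\,2^{k(d-1)}}{s_k}.
\end{equation}

\subsection{The side $VD$}
We have $\|f_\eps\|_p\sim\eps^{-d/p'}$. By \eqref{prism} and H\"older's inequality,
\begin{equation}\label{ratio}
\frac{\|\nabla M^\Omega_\beta f_\eps\|_q^q}{\|f_\eps\|_p^q}\gtrsim\eps^{q(d/p'-1/q')}\sum_{k=0}^Ns_k^{q-1}\,2^{k(q(\beta-d)+d-1)} .
\end{equation}
If $1/q'>d/p'$, this tends to infinity as $\eps\to0$. If $1/q'=d/p'$, then \eqref{scaling} gives $q(\beta-d)+d-1=0$, and the right-hand side of \eqref{ratio} is $\sum_ks_k^{q-1}$. With $s_k=1/N$ this is at least $N^{2-q}$, which is unbounded when $q<2$.

\subsection{Failure of the weak type $(1,1)$ estimate}
Let $\beta=1$, $s_k=2^{(k-N)(d-1)}$ and $\lambda=2^{-N(d-1)}/\eps$. By \eqref{prism}, $|\Pi_k|\sim1/\lambda$, and the average of $|\nabla M_1^\Omega f_\eps|$ over $\Pi_k$ is $\gtrsim\lambda$. On the other hand, \eqref{pointwise}, \eqref{defT} and \eqref{weight} show that on $\Pi_k$, for small $\eps$,
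\[
|\nabla M_1^\Omega f_\eps|\lesssim2^{-kd}+2^{-kd}\,|b_k|\,\eps^{-1}\lesssim\lambda .
\]
Hence $|\nabla M_1^\Omega f_\eps|>c\lambda$ on a fixed proportion of every $\Pi_k$. Summing over $k$,
\[
\lambda\,|\{|\nabla M_1^\Omega f_\eps|>c\lambda\}|\gtrsim N=N\|f_\eps\|_1 .
\]

\subsection{A single domain}
Each of the last two computations involves $\delta$ only on a bounded set. Place translates of all the finite sets $\{b_0,\dots,b_N\}$ used above so far apart that they do not affect one another on the corresponding bounded sets. Their union is a closed discrete set. Its complement is a domain on which all these lower bounds hold, for every $N$. This completes the proofs of Theorems \ref{thm:one} and \ref{thm:range}. \qed

\section{Endpoint continuity: Proof of Theorem \ref{thm:cont}}\label{sec:cont}

We follow the scheme of \cite[Section 3]{BM}, which combines almost everywhere convergence with a convergent sequence of majorants. Let $p=d/(d-1)$ and $q=d/(d-\beta)$, and let $f_j\to f$ in $W^{1,1}(\Omega)\cap L^p(\Omega)$. The moduli converge in the same space, by dominated convergence and the formula $\nabla|f|=\operatorname{sgn}(f)\nabla f$. We may therefore assume that $f_j,f\ge0$. It is enough to prove convergence along a subsequence.

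\subsection{A formula for the gradient}
For $x\in\Omega$ and $0<r\le\delta(x)$, put $U(x,r)=r^\beta A_rf(x)$ and
\[
G(x,r)=r^\beta A_r(\nabla f)(x),\qquad H(x,r)=\beta r^{\beta-1}A_rf(x)+r^{\beta-1}\fint_{B(x,r)}\nabla f(y)\cdot(y-x)\dd y .
\]
These functions are continuous, and $G=\nabla_xU$ and $H=\partial_rU$ where $r<\delta(x)$. Fix $0<s\le1$. At every point where $\delta$ is differentiable, so is $x\mapsto U(x,s\delta(x))$, and its gradient is $\Gamma(x,s\delta(x))$, where
\[
\Gamma(x,r):=G(x,r)+\frac r{\delta(x)}\,H(x,r)\nabla\delta(x).
\]
For $s<1$ this is the chain rule. For $s=1$, integrate the chain rule along a short segment, let $s\uparrow1$, and use the continuity of $G$ and $H$.

Call $r\in(0,\delta(x)]$ a \emph{good radius} at $x$ if $U(x,r)=M^\Omega_\beta f(x)$. Good radii exist at almost every $x$, because $U(x,r)\le rM_{\beta-1}f(x)$. If $r=s\delta(x)$ is good, then $U(\cdot,s\delta(\cdot))$ touches $M^\Omega_\beta f$ from below at $x$. By Lemma \ref{lem:der}, $M^\Omega_\beta f$ is approximately differentiable almost everywhere. We obtain the following version of Luiro's formula \cite{Lui}: for almost every $x$,
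\begin{equation}\label{luiro}
\nabla M^\Omega_\beta f(x)=\Gamma(x,r)\quad\text{for every good radius }r .
\end{equation}

\subsection{Almost everywhere convergence}
Define $U_j$ and $\Gamma_j$ in the same way from $f_j$. Passing to a subsequence, we may assume that $M_{\beta-1}(f_j-f)$ and $M_\beta(|\nabla f_j-\nabla f|)$ tend to zero almost everywhere. Then, for almost every $x$, we have $U_j(x,\cdot)\to U(x,\cdot)$ and $\Gamma_j(x,\cdot)\to\Gamma(x,\cdot)$ uniformly on $(0,\delta(x)]$.

Let $r_j$ be a good radius for $f_j$ at $x$. If $M^\Omega_\beta f(x)>0$, then every accumulation point of $\{r_j\}$ is positive and is a good radius for $f$. If $M^\Omega_\beta f(x)=0$, then $f$ vanishes on $B(x,\delta(x))$, and $\Gamma(x,\cdot)\equiv0$. In both cases \eqref{luiro} shows that $\nabla M^\Omega_\beta f_j(x)\to\nabla M^\Omega_\beta f(x)$.

\subsection{Concluding the argument}
For $g\in W^{1,1}(\Omega)\cap L^p(\Omega)$, identity \eqref{Tgrad} and the computation above, with the factor $r^\beta$ omitted, give
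\[
|Tg|\le2\delta\,A_\delta|\nabla g|\lesssim\delta^{1-d}\|\nabla g\|_{L^1(\Omega)} .
\]
Let $\sigma=(d-\beta)/(d-1)$. Then $\sigma q=p$ and $\beta-1=(1-\sigma)(d-1)$, so the $L^p$ bound of Section \ref{sec:one} yields
\[
\|\delta^{\beta-1}Tg\|_q\lesssim\|\nabla g\|_1^{1-\sigma}\,\|Tg\|_p^\sigma\lesssim\|\nabla g\|_1^{1-\sigma}\,\|g\|_p^\sigma .
\]
Apply this to $f$ and to $f_j-f$, and use that $M^\Omega_{\beta-1}$ is sublinear and bounded from $L^p$ to $L^q$. It follows that the majorants
\[
d\,M^\Omega_{\beta-1}f_j+\delta^{\beta-1}|Tf_j|
\]
in \eqref{pointwise} converge in $L^q(\Omega)$. The generalized dominated convergence theorem now gives $\nabla M^\Omega_\beta f_j\to\nabla M^\Omega_\beta f$ in $L^q(\Omega)$. \qed

\end{document}
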